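# Faster decrease in Levine's hat problem, with counterexamples to the monotone and random-subgraph conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p(t)$ be the optimal success probability in Levine's hat game with $t$ players. Alon, Friedgut, Kalai and Kindler proved that $p(t+1)<p(t)$, with a gap that is the reciprocal of a tower of height about $t$. We halve the height of this tower, and we prove the single-exponential bound $p(t)-p(4t)\ge 10^{-t}$. We also lower the best upper bound on $\lim p(t)$ from $0.3616\ldots$ to $25/81=0.3086\ldots$. Finally, we disprove their conjecture on the monotone version of the game and their conjectures on independent sets in random induced subgraphs.

## 1. Introduction

Each of $t$ players receives an independent uniform stack of hats $x_i\in\{0,1\}^n$, where $1$ means black. She sees every stack except her own and names a position $j$. She is *right* if $x_{ij}=1$, and the team wins if everyone is right. Let $p(t,n)$ be the optimal winning probability. It is nondecreasing in $n$, and we put $p(t)=\lim_n p(t,n)$. Levine conjectured that $p(t)\to0$.

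Alon, Friedgut, Kalai and Kindler [1] also study two relaxations. In both, a player names a family $W\subseteq\{0,1\}^n$ and is right if $x_i\in W$.

- In the *intersecting game*, any two members of $W$, equal or not, must share a black position.
- In the *monotone game*, $W$ must be an up-set of measure $1/2$.

The limiting values satisfy $p(t)\le p_{\rm int}(t)\le p_{\rm mon}(t)\le 1/2$.

### Previous results

Write $\operatorname{tow}(0)=1$ and $\operatorname{tow}(h+1)=2^{\operatorname{tow}(h)}$.

The main theorem of [1] is that $p(t+1)<p(t)$. It was proved independently by Buhler et al. [2]. The only explicit rate I know of is the one in [1]:
$$p(t)-p(t+1)\ge \frac{\beta(t)}{k(t)\,2^{k(t)}},\qquad k(1)=2,\quad k(t+1)=k(t)\binom{2k(t)}{k(t)},$$
where $0<\beta(t)\le 1$. This lower bound is smaller than $1/\operatorname{tow}(t+1)$.

Buhler et al. [2] proved
$$7/20\le p(2)\le 81/224=0.3616\ldots, \tag{1}$$
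where the upper bound is computer-assisted. Heilman and Tamuz [3] gave a weaker, computer-free upper bound. Winkler's strategy gives $p(t)=\Omega(1/\log t)$; see [2], and see [4] for a recent account. To my knowledge, the best upper bound for large $t$ has been (1), reduced only by the tiny gaps above.

### New results

**Theorem 1.** For every $t\ge1$:

(a) $p(t)-p(t+1)\ge 1/\operatorname{tow}(\lfloor t/2\rfloor+5)$.

(b) $p(t)-p(4t)\ge 10^{-t}$.

(c) $p(t)\le \dfrac{25t+31}{81t+31}$. In particular, $\lim_t p(t)\le 25/81<0.3087$.

Part (a) improves the gap of [1] for every $t\ge 8$. Part (b) replaces a tower by a single exponential, at the price of quadrupling the number of players. It implies that $p(t)-p(t+1)\ge 10^{-t}/(3t)$ for infinitely many $t$. Part (c) improves on (1) for every $t\ge5$.

In [1], strict decrease is proved only for the original game, and both relaxations are conjectured to have value tending to zero (Conjectures 2.1 and 2.2). The two relaxations turn out to behave differently.

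**Theorem 2.** For every $t\ge 1$:

(a) $p_{\rm int}(t)-p_{\rm int}(4t)\ge10^{-t}$ and $p_{\rm int}(t)\le \dfrac{t+1}{3t+1}$.

(b) $p_{\rm mon}(t)=1/2$. Hence Conjecture 2.2 of [1] is false.

The route to Levine's conjecture proposed in [1] goes through general graphs. Let $G$ have $N$ vertices and independence number $\alpha(G)\ge cN$, and let $W$ be a uniformly random subset of its vertices. Conjecture 2.9 of [1] asserts that
$$\mathbb E\,\alpha(G[W])\le\alpha(G)-\varepsilon(c)N\quad\text{for some }\varepsilon(c)>0.$$
It is proved there for $c>1/4$, and for regular graphs when $c>1/8$. Conjecture 2.8 asserts the same for a wider class of random subsets, and would imply Levine's conjecture.

**Theorem 3.** For every $\delta>0$ there is a graph $G$ with $\alpha(G)\ge |V(G)|/443$ such that a uniformly random $W\subseteq V(G)$ satisfies
$$\Pr\big[\alpha(G[W])=\alpha(G)\big]\ge1-\delta .$$
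Hence Conjectures 2.8 and 2.9 of [1] are false.

**What is not proved.** I do not settle Levine's conjecture or its intersecting version. The bound on a single gap that holds for every $t$ is still of tower type. The computer-assisted bound (1) is used only in Theorem 1(c).

## 2. Proof of Theorems 1(b), 1(c) and 2(a)

Fix $n$, and let $q(t)$ be the optimal value with $n$ hats in either the original game or the intersecting game. Let $\mu$ denote uniform measure.

We may assume that every named family is a maximal intersecting family; the families $\{x:x_j=1\}$ are of this kind. Such a family is an up-set and contains exactly one member of each complementary pair $\{y,\bar y\}$. So each player is right with probability exactly $1/2$.

We use the following observation:

> **(R)** In any strategy for $T\ge t$ players, any given $t$ players are all right with probability at most $q(t)$.

Indeed, fixing the other $T-t$ stacks leaves a strategy for the $t$-player game.

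The next lemma is the folklore argument attributed to Alon in [2], combined with Harris's inequality [5]: up-sets $U,V$ satisfy $\mu(U\cap V)\ge\mu(U)\mu(V)$.

**Lemma 4.** $q(2)\le3/8$.

*Proof.* Let $W(y)$ be the family named by the first player when she sees $y$. For each $x$, the second player is right on only one of $(x,y)$ and $(x,\bar y)$. Therefore
$$\mathbf 1[(x,y)\text{ wins}]+\mathbf 1[(x,\bar y)\text{ wins}]\le \mathbf 1[x\in W(y)\cup W(\bar y)].$$
By Harris's inequality, $\mu(W(y)\cup W(\bar y))\le 3/4$. Take expectations. ∎

**Lemma 5.** Put $w=\big(1+(T-1)(4q(2)-1)\big)/T$. Then $q(T)\le w/(1+w)$.

*Proof.* This is an application of Cantelli's inequality. Take an optimal strategy, with winning event $A$ of probability $a=q(T)>0$. Let $\epsilon_i=1$ if player $i$ is right and $\epsilon_i=-1$ otherwise. Then $\mathbb E\epsilon_i=0$. For $i\ne j$, (R) gives
$$\mathbb E\epsilon_i\epsilon_j=4\Pr[\epsilon_i=\epsilon_j=1]-1\le4q(2)-1.$$
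So $S=\frac1T\sum_i\epsilon_i$ has $\mathbb ES=0$ and $\mathbb ES^2\le w$. Since $S=1$ on $A$, Cauchy–Schwarz gives
$$a=\mathbb E[S(\mathbf 1_A-a)]\le\sqrt{w\,a(1-a)} .$$
Rearranging gives the claim. ∎

Lemmas 4 and 5 give, in both games,
$$q(T)\le\frac{T+1}{3T+1}. \tag{2}$$
In the original game, (1) gives $4q(2)-1\le25/56$, and hence $q(T)\le(25T+31)/(81T+31)$. Letting $n\to\infty$ proves Theorem 1(c) and the second assertion of Theorem 2(a).

Now take an optimal strategy for $4t$ players, with winning event $A$ of probability $a=q(4t)$. Let $X$ be the number of players who are right. Then $\mathbb EX=2t$, and $X=4t$ on $A$.

Sum (R) over all sets of $t$ players, and use $\binom kt\ge k-t+1$, which holds for every integer $k\ge0$. This gives
$$\binom{4t}{t}q(t)\ \ge\ \mathbb E\binom Xt\ \ge\ a\binom{4t}t+\mathbb E\big[(X-t+1)\mathbf 1_{A^c}\big].$$
The last expectation equals
$$2t-4ta-(t-1)(1-a)=t+1-(3t+1)a.$$
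By (2), $a\le(4t+1)/(12t+1)$, so this is at least $6t/(12t+1)\ge6/13$.

Finally,
$$\binom{4t+4}{t+1}\Big/\binom{4t}{t}=4\prod_{j=1}^3\frac{4t+j}{3t+j}\le4\left(\frac43\right)^3<10,$$
so $\binom{4t}t\le 4\cdot10^{t-1}$. Hence
$$q(t)-q(4t)\ge\frac{6/13}{4\cdot10^{t-1}}>10^{-t}.$$
Letting $n\to\infty$ completes the proofs of Theorems 1(b) and 2(a). ∎

## 3. Proof of Theorem 1(a)

As in [1], we construct *blockers*, which are bounded sets of configurations that meet every winning set. We place them in the cube using random partitions of the positions, also as in [1]. The construction there pays one exponential for each player. The following lemma lets us pay one exponential for each pair of players. Its counting step is akin to Erdős's lower bound in Schütte's tournament problem [6].

Let $Y(k)$ be the family of $4k^3$-element subsets of $[8k^3]$. Let $\mathcal T(k)$ be the family of subsets of $[8k^3]$ of size at most $k$.

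**Lemma 6.** For any maps $f,g:Y(k)\to\mathcal T(k)$ there are $x,y\in Y(k)$ with $f(y)\subseteq x$ and $g(x)\subseteq y$.

*Proof.* Put $\mathcal T=\mathcal T(k)$ and $m=4k^2$. Since $8k^3+1<16^k$, we have $|\mathcal T|\le(8k^3+1)^k<2^m$. Define two relations on $\mathcal T$:
$$R_1=\{(T,U):\text{some }x\in Y(k)\text{ has }T\subseteq x,\ g(x)=U\},$$
$$R_2=\{(T,U):\text{some }y\in Y(k)\text{ has }U\subseteq y,\ f(y)=T\}.$$
It suffices to show that $R_1\cap R_2\neq\emptyset$.

Any $T_1,\dots,T_m\in\mathcal T$ lie inside a common $x\in Y(k)$, because $mk=4k^3$. So they are all $R_1$-related to the single set $g(x)$. Drawing them independently from any distribution $\kappa$ on $\mathcal T$, we obtain
$$\sum_{U\in\mathcal T}\kappa\{T:(T,U)\in R_1\}^m\ge1 .$$
Thus for every $\kappa$, some $U$ satisfies $\kappa\{T:(T,U)\in R_1\}\ge|\mathcal T|^{-1/m}>1/2$.

By the minimax theorem, there is a distribution $\lambda$ on $\mathcal T$ with
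$$\lambda\{U:(T,U)\in R_1\}>1/2\quad\text{for every }T.$$
The same counting argument, applied to $R_2$ and $\lambda$, gives some $T$ with $\lambda\{U:(T,U)\in R_2\}>1/2$. For this $T$, the two sets of $U$'s intersect. ∎

Define $a_0=1$ and $a_{l+1}=a_l\,2^{16a_l^3}$. Then
$$\prod_{j<l}|Y(a_j)|^2\le a_l. \tag{3}$$

**Lemma 7.** For every $n$, every strategy for $2r$ players in the original game wins with probability at least $1/a_r$.

*Proof.* Split the players into pairs numbered $0,\dots,r-1$. Consider an auxiliary game in which each player $i$ of pair $l$ holds a set $y_i\in Y(a_l)$. She names an element of $[8a_l^3]$ as a function of the other players' sets, and she is right if it lies in $y_i$.

We claim that every strategy in this game has a winning configuration. Choose the sets for the pairs in the order $l=r-1,\dots,0$, so that both players of pair $l$ are right whatever the pairs below $l$ hold.

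Suppose the sets of the pairs above $l$ are fixed. For each possible set $y$ of the second player in pair $l$, let $f(y)$ consist of all elements named by the first player as the lower pairs range over all their possible sets. Define $g$ symmetrically. By (3), the values of $f$ and $g$ have size at most $a_l$. Lemma 6 supplies the required two sets, proving the claim.

Now take a strategy for the original game. For each player $i$, in pair $l$ say, independently choose a uniformly random map $\pi_i:[n]\to[8a_l^3]$. Associate to $y_i$ the stack whose black positions are $\pi_i^{-1}(y_i)$.

For fixed maps, we get an auxiliary strategy by naming $\pi_i(j)$ whenever the original strategy names $j$. By the claim, at least one tuple $(y_i)$ gives winning stacks. On the other hand, each fixed tuple $(y_i)$ gives independent uniform stacks, because each $y_i$ is exactly half of its ground set. There are at most $a_r$ tuples by (3). Taking expectations gives $a_r\Pr[\text{win}]\ge1$. ∎

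Take an optimal strategy for $t+1$ players. Let $E$ be the event that players $1,\dots,t$ are right and player $t+1$ is wrong. By (R),
$$p(t,n)\ge p(t+1,n)+\Pr[E].$$
After interchanging the two colours in the last stack, $E$ is the winning event of another strategy. If $t+1$ is odd, add a dummy player whom the others ignore; this cannot increase the winning probability. Lemma 7 then gives $\Pr[E]\ge1/a_r$ with $r=\lfloor t/2\rfloor+1$.

The numbers $b_l=64a_l^3$ satisfy $b_0\le\operatorname{tow}(4)$ and
$$b_{l+1}=64a_l^3\,2^{48a_l^3}\le2^{b_l}.$$
So $a_r\le\operatorname{tow}(r+4)$, and Theorem 1(a) follows. ∎

## 4. Proof of Theorem 2(b)

We use the tribes function of Ben-Or and Linial [7]. Fix $t$ and $0<\lambda<\ln2$, and let $s\to\infty$. Put $M=\lfloor\lambda2^{st}\rfloor$ and $n=Ms$, and split the positions into $M$ blocks of size $s$. Let $A$ be the event that some block is entirely black in all $t$ stacks. Then
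$$\Pr[A]=1-(1-2^{-st})^M\to1-e^{-\lambda}.$$

Call a block a *candidate* for player $i$ if it is entirely black in all the other stacks. The number $N_i$ of candidates has distribution $\operatorname{Bin}(M,2^{-s(t-1)})$. By Chebyshev's inequality, $2^{-s}N_i\to\lambda$ in probability.

Let $U_i$ be the set of stacks that are entirely black on some candidate block of player $i$. It is an up-set, it is determined by what player $i$ sees, and
$$\mu(U_i)=1-(1-2^{-s})^{N_i}\to1-e^{-\lambda}<1/2\quad\text{in probability}.$$

If $\mu(U_i)\le1/2$, player $i$ names an up-set of measure exactly $1/2$ that contains $U_i$. One is obtained by repeatedly adding a maximal element of the complement. Otherwise she plays arbitrarily.

On $A$ we have $x_i\in U_i$ for every $i$. So the team wins with probability at least
$$\Pr[A]-\sum_{i=1}^t\Pr[\mu(U_i)>1/2]\ \to\ 1-e^{-\lambda}.$$
Letting $\lambda\uparrow\ln 2$ gives $p_{\rm mon}(t)\ge1/2$. The reverse inequality holds because the first player is right with probability $1/2$. ∎

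## 5. Proof of Theorem 3

We build the graph recursively. At each step we take many copies of the previous graph and add a small repair device. The device can replace a few damaged copies, but it gives no gain when nothing is damaged.

### Systems and units

A *system* consists of a graph $G$, a finite index set $I$, and sets $K_i^0,K_i^1\subseteq V(G)$ for $i\in I$. We require that every independent set $J$ satisfies
$$|J|\le\#\{i\in I: J\cap(K_i^0\cup K_i^1)\ne\emptyset\}. \tag{4}$$
The *rank* of the system is $|I|$, and (4) gives $\alpha(G)\le|I|$. A disjoint union of systems is a system.

A set $W\subseteq V(G)$ is *good* if, for every $i\in I$ and $\sigma\in\{0,1\}$, the set $W\setminus K_i^\sigma$ contains an independent set of size $|I|$. In that case
$$\alpha(G[W])=\alpha(G)=|I|.$$
The *failure probability* of a system is the probability that a uniformly random $W$ is not good.

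Given a family $\mathcal L$ of subsets of $I$ and an integer $d$, we *attach a unit* as follows.

1. Add the vertices $(\tau,L,\sigma,h)\in\{0,1\}\times\mathcal L\times\{0,1\}\times[d]$. Call $\tau$ the *type*, $L$ the *range* and $\sigma$ the *colour* of the vertex.
2. Join two distinct new vertices unless they have different types and intersecting ranges.
3. Join each new vertex of type $\tau$ and range $L$ to all old vertices in $\bigcup_{i\in L}K_i^\tau$.
4. After this, add each new vertex of colour $\sigma$ and range $L$ to $K_i^\sigma$ for every $i\in L$.
5. Create one new index $*$, and let $K_*^\sigma$ consist of the new vertices of colour $\sigma$.

**Lemma 8.** Attaching a unit to a system gives a system.

*Proof.* Let $J$ be independent, and let $J_0$ be its set of old vertices. Before the attachment, $J_0$ accounts for at least $|J_0|$ indices on the right side of (4), and it still accounts for the same indices afterwards.

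New vertices of the same type form a clique, so $J$ contains at most two new vertices. If it contains at least one, then the index $*$ is counted as well.

If it contains two, they have types $0$ and $1$, and their ranges share an index $i$. By step 3, $J_0$ misses both $K_i^0$ and $K_i^1$, so $i$ has not yet been counted. By step 4, $J$ meets the enlarged set $K_i^0\cup K_i^1$. Thus (4) holds in every case. ∎

### The recursive step

**Lemma 9.** Let $M\ge2^{20}$ be an integer. Suppose there is a system with $N$ vertices, rank $n\le M$ and failure probability at most $M^{-11}$. Then there is a system with $N'$ vertices, rank $n'\le M^{11}$ and failure probability at most $(M^{11})^{-11}$, such that
$$\frac{N'}{n'}\le \frac Nn+\frac{2^{19}}M .$$

*Proof.* **Construction.** Put $s=121$. By Bertrand's postulate, choose a prime $r$ with $M^3\le r\le2M^3$. Since $5sn\le r$, we can fix $5sn$ distinct directions in $\mathbb F_r^3$ of the form $(1,u,u^2)$. By the Vandermonde determinant, no three of them lie in a plane. Call an affine line *admissible* if it has one of these directions. There are $5snr^2$ admissible lines.

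Take disjoint copies $G_z$ of the given system, one for each $z\in\mathbb F_r^3$. Their union has index set $\mathbb F_r^3\times I$. For each $(a,i)\in[s]\times I$, in any order, attach a unit $U_{a,i}$ with $d=M$ and
$$\mathcal L=\{\ell\times\{i\}:\ell\text{ admissible}\}.$$
By Lemma 8 the result is a system. Its parameters are
$$n'=(r^3+s)n\le M^{11},\qquad N'=r^3N+20s^2n^2r^2M .$$
Since $20s^2<2^{19}$,
$$\frac{N'}{n'}\le\frac Nn+\frac{20s^2nM}{r}\le\frac Nn+\frac{2^{19}}M.$$

The construction has two properties that we use below.

- Vertices of different units can be adjacent only if their ranges intersect.
- A unit vertex of type $\tau$ and range $\ell\times\{i\}$ has no neighbours in $G_z$ if $z\notin\ell$. If $z\in\ell$, its neighbourhood in $G_z$ is that copy of the original set $K_i^\tau$.

**A sufficient condition for goodness.** We claim that $W$ is good whenever both of the following hold:

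(i) $W\cap V(G_z)$ is good for the system $G_z$, for all but at most $s$ points $z$.

(ii) In each unit, $W$ contains a vertex of every type, range and colour.

Fix an index $e$ of the new system and a colour $\sigma$. We must find an independent set of size $n'$ in $W\setminus K_e^\sigma$. The set $K_e^\sigma$ consists of unit vertices of colour $\sigma$, together with at most one original set $K_{i_0}^\sigma$ in a single copy $G_{z_0}$. If no copy is involved, choose $z_0$ arbitrarily.

Choose distinct points $z_1,\dots,z_s$ that include all the exceptions in (i). One of them may equal $z_0$.

For each $(a,i,\tau)\in[s]\times I\times\{0,1\}$, we choose an admissible line $\ell^\tau_{a,i}$ through $z_a$. We require that the $2sn$ punctured lines $\ell^\tau_{a,i}\setminus\{z_a\}$ are pairwise disjoint and avoid $\{z_0,\dots,z_s\}$. This can be done greedily. When we choose a line through $z_a$:

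- each of the at most $s$ other marked points excludes at most one direction;
- each earlier line through $z_a$ excludes one direction;
- each other earlier line spans a plane with $z_a$, and so excludes at most two directions.

At most $s+2(2sn-1)<5sn$ directions are excluded, so a choice remains.

By (ii), we can select two vertices of $W$ from each unit $U_{a,i}$: for $\tau=0,1$, take one of type $\tau$, range $\ell_{a,i}^\tau\times\{i\}$ and colour $1-\sigma$. These vertices avoid $K_e^\sigma$. The two from the same unit are nonadjacent, since their types differ and their ranges share $(z_a,i)$. Those from different units have disjoint ranges. So the $2sn$ selected vertices are independent.

Now let $z\notin\{z_1,\dots,z_s\}$. The point $z$ lies on at most one chosen line, and on none if $z=z_0$. Therefore the vertices of $G_z$ that lie in $K_e^\sigma$ or are adjacent to a selected vertex all belong to a single original set $K_i^\tau$. Since $W\cap V(G_z)$ is good, it contains $n$ independent vertices outside that set.

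Adding these vertices for all such $z$ gives an independent set in $W\setminus K_e^\sigma$ of size
$$2sn+(r^3-s)n=n'.$$
This proves the claim.

**The failure probability.** The sets $W\cap V(G_z)$ are independent random sets. So (i) fails with probability at most
$$(r^3M^{-11})^{s+1}\le(8M^{-2})^{122}\le M^{-122}.$$
Condition (ii) fails with probability at most
$$20s^2n^2r^2\,2^{-M}\le M^{10}2^{-M}\le M^{-122}.$$
The total is at most $M^{-121}=(M^{11})^{-11}$. ∎

### Conclusion

Start with a clique on $442$ vertices, split into two halves $K_1^0$ and $K_1^1$. This is a system of rank $1$. A set is good exactly when it meets both halves, so the failure probability is at most $2\cdot2^{-221}=(2^{20})^{-11}$.

Apply Lemma 9 repeatedly, with $M_0=2^{20}$ and $M_{j+1}=M_j^{11}$. After $j$ steps, the failure probability is at most $M_j^{-11}$, which tends to $0$. The ratio of the number of vertices to the rank is always at most
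$$442+\sum_{j\ge0}\frac{2^{19}}{M_j}<443.$$
Good sets exist, so the rank equals $\alpha(G)$, and every good $W$ has $\alpha(G[W])=\alpha(G)$.

In particular, $\alpha(G)-\mathbb E\,\alpha(G[W])\le M_j^{-11}|V(G)|$. So no positive $\varepsilon(c)$ exists for any $c\le1/443$. This proves Theorem 3. ∎
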